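\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The Picard Group of Moduli Spaces of Semistable $G$-Bundles on Curves in Positive Characteristic}
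\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a simple, simply-connected algebraic group over an algebraically closed field $k$, and let $C$ be a smooth connected projective curve of genus $g\geq 1$ over $k$. Write $\M_C(G)$ for the moduli space of semistable $G$-bundles on $C$. By Faltings [Fa], the Picard group of the moduli \emph{stack} is infinite cyclic in every characteristic. If $\LL$ is its positive generator, the theta bundle $\Theta_V$ of a representation $V$ is $\LL^{m_V}$, where $m_V$ is the Dynkin index. To determine $\Pic(\M_C(G))$ is to find the least power $\LL^{d(C,G)}$ which descends to $\M_C(G)$.

For $k=\mathbb C$ the answer is the theorem of Boysal--Kumar [BK], which completes the work of Drezet--Narasimhan [DN], Kumar--Narasimhan [KN] and Beauville--Laszlo--Sorger [BLS]. It says that the theta bundles generate $\Pic(\M_C(G))$. Equivalently, $d(C,G)$ is the greatest common divisor $m_G$ of the Dynkin indices:
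\[
\begin{array}{c|ccccc}
\text{Type of }G & A_n,\ C_n & B_n\ (n\geq3),\ D_n\ (n\geq 4),\ G_2 & F_4,\ E_6 & E_7 & E_8\\ \hline
m_G & 1 & 2 & 6 & 12 & 60
\end{array}
\]
The primes dividing $m_G$ are the \emph{torsion primes} of $G$.

In characteristic $p>0$, the case of $SL(n)$ was settled by Hoffmann [Ho], after work of Joshi--Mehta [JM]. Two things stand in the way for other groups. Kempf's descent lemma fails, as both of these papers point out. Also, the vector bundle associated to a semistable $G$-bundle can be unstable, so it is not clear that $\Theta_V$ exists on $\M_C(G)$ at all.

The aim of this paper is to find the exact range of characteristics in which the theorem of Boysal--Kumar is true. We show that \emph{it holds for all curves in characteristic $p$ if and only if $p$ is not a torsion prime of $G$} (cf. Corollary \ref{C:main}). More precisely, $d(C,G)/m_G$ is always a nonnegative power of $p$. This power is $1$ if $p\nmid m_G$ or $g=1$, and it is unbounded as $C$ varies if $p\mid m_G$ (cf. Theorem \ref{T:main}). So at a torsion prime the Picard group depends on the curve, and no nontrivial theta bundle descends for all curves. The failure is already visible for $\Spin(9)$ on every ordinary curve of genus $2$ in characteristic $2$. We do not determine the exact power of $p$ at a torsion prime.

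Here is an outline of the proofs. The divisibility $m_G\mid d(C,G)$ comes from the automorphisms of the deformations of a minimally unstable bundle (cf. Proposition \ref{P:lower}). This construction is modelled on that of Friedman--Morgan [FM] in genus one.

For descent, we work near a closed point $E$ of the semistable stack. If $E(V)$ is semistable, Hoffmann's theorem applies. If not, the obstructions lie in the cohomology of $\Aut(E)$ with coefficients in functions on the deformation space, and we show that they vanish when $p\nmid m_G$ (cf. Proposition \ref{P:vanish}). We use good filtrations, as Mehta--Ramadas [MR] did for vector bundles, a slice argument in the manner of Bardsley--Richardson [BR], and some standard tables for the exceptional groups.

For the failure of descent, we use a Hecke line [NR] through the Frobenius direct image of a line bundle. The $p$-torsion points of the Jacobian act on this line by translations. At a torsion prime, the translates give isomorphic $G$-bundles, and this forces a large power of $p$ into $d(C,G)$. The difficulty is that the obvious $G$-bundles obtained in this way can be unstable. We make them semistable by modifications on a tamely ramified cover, which we control by the canonical filtration of $F^*F_*$ studied in [JRXY] (cf. Proposition \ref{P:wild}).

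\section{Statement of the Main Theorem and its Proof}

From now on $k$ has characteristic $p>0$. Let $T$ be a maximal torus of $G$ and $\g=\Lie G$. We identify rational characters and cocharacters of $T$ by the invariant form $(\,,)$ for which long roots have squared length $2$. Simple roots are numbered as in Bourbaki. We fix a Weyl module $V_0$ with $m_{V_0}=m_G$. For classical $G$ it is the standard module, and for $G_2,F_4,E_6,E_7,E_8$ it has dimension $7,26,27,56,248$ (cf. [BK, Proposition 2.3]).

Let $\Bun$ be the stack of $G$-bundles on $C$ and let $\B$ be its semistable locus. There is an adequate moduli space $\pi:\B\to\M=\M_C(G)$, which is a quasi-projective scheme ([GLSS], [He]). Over an affine open subset of $\M$, the map $\pi$ is of the form $[\Spec A/\Gamma]\to\Spec A^\Gamma$, with $A$ smooth and $\Gamma=GL(N)$. We call a bundle \emph{closed} if it is a closed point of $\B$.

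We use the following standard facts on semistability. An unstable bundle has a unique canonical parabolic reduction [Be]; hence semistability is unaffected by finite separable covers of $C$. A semistable bundle of degree zero under a Levi subgroup induces a semistable $G$-bundle. If $g=1$, semistable bundles are strongly semistable [Su], so the vector bundles associated to them by representations with a central character are semistable [RR, Theorem 3.23].

For a $G$-module $V$, let $\Theta_V$ be the line bundle on $\Bun$ with fibre $\det R\Gamma(C,E(V))^{-1}$ at $E$. We recall the following from [Fa, Theorem 17] and [BH, \S4].

\begin{theorem}
The group $\Pic(\Bun)$ is freely generated by a line bundle $\LL$ such that $\Theta_V\simeq\LL^{m_V}$ for every $V$. A homomorphism between simple simply-connected groups pulls $\LL$ back to the power of $\LL$ given by its Dynkin index.
\end{theorem}

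\begin{definition}
Since $\Bun$ is smooth, $\LL$ generates $\Pic(\B)$. It has infinite order there, being ample on the Jacobian which parametrizes the bundles $N\oplus N^{-1}$ for a root subgroup $SL(2)$. As $\pi_*\OO=\OO$, the map $\pi^*$ is injective on Picard groups. We define $d(C,G)\geq0$ by
\[\pi^*\Pic(\M)=\langle\LL^{d(C,G)}\rangle .\]
\end{definition}

The main result is the following.

\begin{theorem}\label{T:main}
For every $G$ and $C$ as above, $\Pic(\M_C(G))\simeq\mathbb Z$, and
\[ d(C,G)=m_G\,p^{\kappa}\quad\text{for some integer }\kappa=\kappa(C,G)\geq0 .\]

{\rm (a)} If $p\nmid m_G$, or if $g=1$, then $\kappa=0$. Thus every $\Theta_V$ descends to $\M_C(G)$, and $\Theta_{V_0}$ generates $\Pic(\M_C(G))$.

{\rm (b)} If $p\mid m_G$, then $\kappa(C,G)$ is unbounded as $C$ runs over the curves over $k$.

{\rm (c)} If $p=2$, the $2$-rank of $C$ is at least $f\geq2$, and $n\geq 2f+5$, then $2^f$ divides $d(C,\Spin(n))$.
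\end{theorem}

\begin{corollary}\label{C:main}
The theta bundles descend to $\M_C(G)$ and generate its Picard group for all curves $C$ over $k$ if and only if $p$ is not a torsion prime of $G$.
\end{corollary}

We begin with a form of the theorem on formal functions (compare [AHL]).

\begin{lemma}\label{L:formal}
Let a reductive group $\Gamma$ act on a finitely generated $k$-algebra $A$. Let $I$ be an invariant ideal, $N$ a finitely generated equivariant $A$-module, and $i\geq 0$. Then, for $m\gg0$, the groups $H^i(\Gamma,N)$ and $H^i(\Gamma,N/I^mN)$ have the same image in $H^i(\Gamma,N/IN)$.
\end{lemma}

\begin{proof}
Let $K_m$ be the cokernel of $H^i(\Gamma,N)\to H^i(\Gamma,N/I^mN)$. It is killed by $R_m:=(I^m)^\Gamma$, and it equals the kernel of $H^{i+1}(\Gamma,I^mN)\to H^{i+1}(\Gamma,N)$. By cohomological finite generation [TK], applied to the Rees algebra, $\bigoplus K_m$ is a finite module over the finitely generated algebra $\bigoplus R_m$. Say it is generated in degrees $\leq c$. For large $m$, the space $K_m$ is spanned by products $rr'u$ with $u\in K_j$, $j\leq c$, $r'\in R_a$, $a\geq c$, and $r\in R_b$, $b\geq1$. Such a product maps to zero in $K_{b+j}$, because $r'$, viewed in $R_0$, kills $K_j$. Hence $K_m\to K_1$ is zero.
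\end{proof}

We say that a line bundle $\mathcal N$ on $\B$ is \emph{trivial near $E$} if it is trivial on an open substack containing $E$. If $E$ is closed, such a substack contains the preimage of a neighbourhood of $\pi(E)$. So $\mathcal N$ descends if and only if it is trivial near every closed bundle.

\begin{lemma}\label{L:descent}
Let $E$ be closed, with automorphism group scheme $H$, and suppose that $H(k)$ acts trivially on the fibre $\mathcal N_E$.

{\rm (a)} Some power $\mathcal N^{p^a}$ is trivial near $E$.

{\rm (b)} Suppose that $H$ is smooth and that
\[H^1\bigl(H,\Sym^n(H^1(C,\ad E)^*)\bigr)=0\quad\text{for all }n\geq1.\tag{$*$}\]
Then $\mathcal N$ is trivial near $E$.

{\rm (c)} If $E(V)$ is semistable, then $\Theta_V$ is trivial near $E$.
\end{lemma}

\begin{proof}
Work in $[\Spec A/\Gamma]$, and let $O=\Gamma/H$ be the closed orbit of $E$, with ideal $I$.

(a) The character of $H$ on $\mathcal N_E$ has $p$-power order. So a $p$-power of $\mathcal N$ has a nowhere vanishing invariant section on $O$. By geometric reductivity, a $p$-power of this section extends to an invariant section on $\Spec A$ [MFK, Appendix 1.C].

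(b) Now $\mathcal N$ itself has such a section on $O$. The normal space to $O$ is $H^1(C,\ad E)$, so $(*)$ says that $H^1(\Gamma,I^n\mathcal N/I^{n+1}\mathcal N)=0$ for $n\geq 1$. The section therefore extends to every infinitesimal neighbourhood of $O$, and hence to $\Spec A$ by Lemma \ref{L:formal}.

(c) The determinant bundle descends to the moduli space of semistable $SL(V)$-bundles [Ho]. (For $g=1$, use the theta function of a general line bundle of degree zero.) Pull back a local generator.
\end{proof}

The \emph{height} of a module $W$ over a connected reductive group $Z$ is the maximum of $\langle\nu,2\rho_Z^\vee\rangle$ over the weights $\nu$ of $W$, where $2\rho_Z^\vee$ is the sum of the positive coroots. By Ilangovan--Mehta--Parameswaran [IMP], if $Z$ is semisimple and $W$ has height $<p$, then a semistable $Z$-bundle has a semistable associated bundle with fibre $W$.

\begin{lemma}\label{L:reduce}
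{\rm (a)} Let a smooth affine group $R$ act on $E$ by automorphisms, with $H^1(R,(\ad E)_x)=0$ for every $x\in C$. Map $R$ to $G$ by trivializing one fibre of $E$. Then $E$ has a reduction to the centralizer $Z_G(R)$, and the action of $R$ is the one induced by this reduction.

{\rm (b)} Let $E$ be semistable, with a reduction $E_Z$ to a smooth subgroup $Z$ such that $Z^\circ$ is reductive. For every $Z$-module $W$, the bundle $E_Z(W)$ has degree zero. It is semistable if $W$ has height $<p$ for $Z^\circ$.
\end{lemma}

\begin{proof}
(a) Let $\rho:R\to G$ be obtained from some fibre. The closed subscheme of $E$ on which $R$ acts through $\rho$ is smooth over $C$, since the obstructions to lifting lie in $H^1(R,\g)$. Its image in $C$ is therefore open. These images partition $C$, so there is only one, and the subscheme is the required reduction.

(b) After a finite separable cover, $E_Z$ comes from a bundle under an isogenous cover $\widetilde Z$ of $Z^\circ$ which is the product of a torus and a simply-connected group. (The obstruction lies in $H^2$ of a finite multiplicative group, and is killed by a cover of suitable degree.) Let $\mu$ be the Harder--Narasimhan type of this bundle, a rational cocharacter of $\widetilde Z$. Its canonical reduction gives a reduction of $E$ to the parabolic subgroup of $G$ defined by $\mu$. The adjoint bundle of the latter has degree $\sum\langle\gamma,\mu\rangle$, summed over the roots $\gamma$ of $G$ with $\langle\gamma,\mu\rangle>0$. Hence $\mu=0$. So the torus part has degree zero and the semisimple part is semistable, and [IMP] applies.
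\end{proof}

\begin{proposition}\label{P:character}
For every semistable $E$, the group $\Aut(E)(k)$ acts trivially on the fibre of $\LL^{m_G}$.
\end{proposition}

\begin{proof}
Unipotent elements act trivially on a line. Let $s$ be semisimple. By Lemma \ref{L:reduce}, applied to the diagonalizable group generated by $s$, the eigenbundles of $s$ in $E(V_0)$ have degree zero. By Riemann--Roch, $s$ acts on $\det R\Gamma(C,E(V_0))$ by $\det(s|V_0)^{1-g}=1$.
\end{proof}

The next three propositions are proved in Sections 2, 3 and 4 respectively.

\begin{proposition}\label{P:lower}
The integer $m_G$ divides $d(C,G)$.
\end{proposition}

\begin{proposition}\label{P:vanish}
Let $G$ be of type $F_4$, $E_6$, $E_7$ or $E_8$, and let $p\nmid m_G$. If $E$ is closed and $E(V_0)$ is not semistable, then $H=\Aut(E)$ is smooth and satisfies $(*)$.
\end{proposition}

\begin{proposition}\label{P:wild}
{\rm (a)} Under the hypotheses of Theorem \ref{T:main}(c), $2^f$ divides $d(C,\Spin(n))$.

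{\rm (b)} Let $p\mid m_G$, and let $C_0$ be a curve of genus $\geq2$ and $p$-rank $f$. Then there is a cyclic cover $C\to C_0$, of degree prime to $p$, such that $p^f$ divides $d(C,G)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:character}, Lemma \ref{L:descent}(a) and the quasi-compactness of $\B$, some $\LL^{m_Gp^a}$ descends. With Proposition \ref{P:lower}, this gives the first assertion. Parts (b) and (c) follow from Proposition \ref{P:wild}, since there are ordinary curves of every genus.

For (a), we must show that $\Theta_{V_0}$ is trivial near every closed $E$. For the types in Proposition \ref{P:vanish}, with $p\nmid m_G$, this follows from that proposition, Proposition \ref{P:character} and Lemma \ref{L:descent}. In the remaining cases we check that $E(V_0)$ is semistable. This is clear for $g=1$ and for type $A$. Otherwise, $V_0$ is symplectic, or orthogonal with $p$ odd. If $E(V_0)$ is unstable, its maximal destabilizing subbundle $W$ is isotropic, since $\mathrm{Hom}(W,W^*)=0$. For types $B$, $C$ and $D$ this contradicts the semistability of $E$.

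For $G_2$, the parabolic subgroups are stabilizers of isotropic lines and of isotropic planes on which the cross product vanishes. So such subbundles have degree $\leq0$, and $W$ has rank $2$ or $3$. In rank $2$, the cross product $\wedge^2W\to E(V_0)$ is then nonzero, and its image is an isotropic line of positive degree. In rank $3$, the pure spinor of $W$ is an isotropic line $\ell$ in the spinor bundle $E(V_0)\oplus\OO$, with $\ell^2\simeq\det W$. It has positive degree, so it lies in $E(V_0)$. Both cases are impossible.
\end{proof}

\section{Proof of Proposition \ref{P:lower}}

We may assume that $m_G>1$. Choose $i$ such that the fundamental weight $\omega_i$ has the greatest length. Thus $i=n-1$ for $B_n$, $i=2$ for $G_2$ and $F_4$, and $i$ is the trivalent node for types $D$ and $E$. The root $\alpha_i$ is long. Its coefficient $a$ in the highest root is $2$ for $B_n,D_n,G_2$, and is $3,3,4,6$ for $F_4,E_6,E_7,E_8$. In every case
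\[m_G=\mathrm{lcm}(1,2,\dots,a).\]

Let $\g=\bigoplus\g_j$ be the grading by the coefficient of $\alpha_i$. Let $M$ be the Levi subgroup with Lie algebra $\g_0$, and $U$ the unipotent group with Lie algebra $\bigoplus_{j<0}\g_j$. All the simple factors of $M$ are of type $A$, so there are semistable $M$-bundles $E_M$ of degree $\alpha_i^\vee\in\pi_1(M)$. Their slope is $\omega_i/|\omega_i|^2$. We choose $E_M$ so that
\[H^0(C,E_M(\g_j))=0\quad\text{for all }j<0.\tag{1}\]
For $g=1$ this is automatic, as these bundles are semistable of negative degree. For $g\geq2$, it is an open condition on the irreducible stack of $M$-bundles of this degree. It holds for a general $T$-bundle of degree $\alpha_i^\vee$, because $\langle\gamma,\alpha_i^\vee\rangle\leq1\leq g-1$ for every root $\gamma\neq\alpha_i$.

A torsor under the group scheme $E_M(U)$ gives an $MU$-bundle, and hence a $G$-bundle.

\begin{lemma}\label{L:minimal}
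A torsor under $E_M(U)$ with no section gives a semistable $G$-bundle $E$.
\end{lemma}

\begin{proof}
Suppose that $E$ is unstable. Then, for some $j$, there is a line subbundle $\ell$ of $E(\Delta)$ with $\deg\ell\geq1$ which lies in the cone of highest weight vectors, where $\Delta$ is the Weyl module of highest weight $\omega_j$. The cocharacter $\omega_i$ grades $\Delta$ and filters $E(\Delta)$. The top component of $\ell$ is a nonzero map $\ell\to E_M(\Delta)$. Its generic image is a point of the flag variety fixed by this cocharacter, so it lies in the $M$-orbit of an $M$-dominant extremal weight $w\omega_j$. Since $E_M$ is semistable,
\[1\leq\deg\ell\leq(w\omega_j,\omega_i)/|\omega_i|^2\leq|\omega_j|/|\omega_i|\leq1 .\]
Hence $w\omega_j=\omega_i$, so $j=i$, and $\ell$ maps isomorphically onto the highest weight line of $E_M(\Delta)$. Thus $\ell$ lies everywhere in the open cell, which is isomorphic to $U$. This gives a section of the torsor.
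\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower}]
Let $1\leq n\leq a$, and let $U^{(n)}\subset U$ be the subgroup with Lie algebra $\bigoplus_{j>0}\g_{-jn}$. By Riemann--Roch, $H^1(C,E_M(\g_{-n}))\neq0$. As $C$ is a curve, a nonzero class lifts to a torsor under $E_M(U^{(n)})$. By (1), a section of the induced $E_M(U)$-torsor would have no components in degrees $-1,\dots,1-n$, so it would trivialize that class. By Lemma \ref{L:minimal}, we obtain a semistable $G$-bundle $E$.

Choose $h>0$ such that $h\omega_i$ is a cocharacter of $T$. The subgroup scheme $\mu_{hn}$ of $\mathbb G_m$ then centralizes $MU^{(n)}$, so it acts on $E$. Its character on $\LL_E$ is constant in connected families of $MU^{(n)}$-bundles. So we may compute it on a $T$-bundle of degree $\alpha_i^\vee$. There $T$ acts on $\Theta_\g$ with weight $-\sum_\gamma\langle\gamma,\alpha_i^\vee\rangle\gamma=-m_\g\alpha_i$, and hence on $\LL$ with weight $-\alpha_i$. Thus $\mu_{hn}$ acts on $\LL_E$ with weight $-h$, a character of order $n$. Therefore $n\mid d(C,G)$.
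\end{proof}

\section{Proof of Proposition \ref{P:vanish}}

We keep the hypotheses of the proposition. Thus $p\geq5$, and $p\geq7$ for $E_8$. The trace form of $V_0$ is nondegenerate on $\g$. Orthogonal projection from $\mathrm{End}(V_0)$ to $\g$ gives an equivariant morphism $\log:G\to\g$, which is \'etale at $1$ and sends $1$ to $0$.

\begin{lemma}\label{L:aut}
The group $H$ is smooth, $H^\circ$ is reductive, and $p\nmid[H:H^\circ]$. Evaluation at any point of $C$ embeds $H$ in $G$. Centralizers of subgroups of $G$ are also smooth, with component groups of order prime to $p$.
\end{lemma}

\begin{proof}
The map $\log$ identifies the formal completion of $H$ at $1$ with that of the vector space $H^0(C,\ad E)$. So $H$ is smooth, and so is the kernel of evaluation at a point. The orbit $\Gamma/H$ is affine, so $H^\circ$ is reductive.

Springer's equivariant isomorphism between the unipotent and nilpotent varieties turns a unipotent automorphism into a nilpotent section of $\ad E$. Scaling this section joins the automorphism to $1$. Hence $p\nmid[H:H^\circ]$. An automorphism which is trivial at one point is unipotent, since its characteristic polynomial on $E(V_0)$ is constant. So the kernel of evaluation is a smooth connected unipotent normal subgroup of $H$, and is trivial. The same arguments apply to centralizers.
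\end{proof}

We regard $H$ as a subgroup of $G$, and put $Z=Z_G(H^\circ)$. Recall that a subgroup is \emph{$G$-completely reducible} if, whenever it lies in a parabolic subgroup, it lies in a Levi factor of that subgroup.

\begin{lemma}\label{L:acyclic}
The vanishing $(*)$ follows from the three conditions below.

{\rm (i)} $H^1(H^\circ,(\ad E)_x)=0$ for every $x\in C$.

{\rm (ii)} $H^\circ$ is $G$-completely reducible.

{\rm (iii)} As an $H^\circ\times Z^\circ$-module, $\g$ is a direct sum of external tensor products.
\end{lemma}

\begin{proof}
By (i) and Lemma \ref{L:reduce}, $E$ has a reduction $E_Z$ to $Z$. So $H':=Z_G(Z)$ acts on $E$, and $H^\circ\subset H'\subset H$. The index of $H'$ in $H$ is prime to $p$, so it suffices to prove $(*)$ for $H'$. The module $\g$ is a summand of its induction from $H^\circ\times Z^\circ$ to $H'\times Z$. Hence, by (iii) and the Krull--Schmidt theorem,
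\[\g=\textstyle\bigoplus_j Y_j\otimes W_j\tag{1}\]
for some $H'$-modules $Y_j$ and nonzero $Z$-modules $W_j$. Thus
\[H^1(C,\ad E)^*=\textstyle\bigoplus_j Y_j^*\otimes H^1(C,E_Z(W_j))^*\]
is an $H'$-summand of a sum of copies of $\g^*$. Now $\Sym(\g^*)$ has a good filtration as a $G$-module [AJ, 4.4], and good filtrations are preserved by tensor products [J, II.4.21]. So it is enough to show that $H^1(H',N)=0$ for every finite-dimensional $G$-module $N$ with a good filtration.

Choose $z=(z_1,\dots,z_m)\in Z^m$ spanning the same subspace of $\mathrm{End}(V_0)$ as $Z$. Its stabilizer under simultaneous conjugation is $H'$. By (ii), $Z$ is $G$-completely reducible [BMR, Corollary 3.17]. So the orbit $O\simeq G/H'$ of $z$ is closed in $G^m$ [BMRT, Theorem 5.8]. Let $I$ be its ideal.

The differential of the orbit map is $X\mapsto(X-\mathrm{Ad}(z_l)X)_l$. In terms of (1), it acts only on the factors $W_j$. Hence its image has an $H'$-stable complement $\mathfrak n$ in $\g^m$. Put
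\[\Sigma=\{y\in G^m:\ (\log(y_lz_l^{-1}))_l\in\mathfrak n\}.\]
The map $G\times^{H'}\Sigma\to G^m$ is \'etale along $G/H'$, which it maps isomorphically onto $O$. So every infinitesimal neighbourhood of $O$ retracts equivariantly onto $O$. Therefore
\[H^1(G,N\otimes k[G^m]/I^n)\to H^1(G,N\otimes k[O])=H^1(H',N)\]
is surjective for all $n$. By Lemma \ref{L:formal}, $H^1(G,N\otimes k[G^m])$ surjects onto $H^1(H',N)$. The former group is zero, since $k[G]$ has a good filtration for conjugation [J, II.4.20--4.21].
\end{proof}

To verify these conditions, let $S$ be a maximal torus of $H^\circ$ and let $M=Z_G(S)$. By Lemma \ref{L:reduce}, $E$ reduces to the Levi subgroup $M$, and $V_0$ has height $\geq p$ for $M$. The centre of $M$ acts on $E$, so $S$ is the connected centre of $M$. The Weyl group of $H^\circ$ embeds in $W(M):=N_G(M)/M$. The weights of $S$ in $\g$, and in particular the roots of $H^\circ$, are orthogonal projections of roots of $G$. We call the nonzero projections \emph{restricted roots}.

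The condition on the height leaves only the following possibilities.
\[\begin{array}{ll}
F_4: & M \text{ is of type } B_3\text{ or }C_3;\\
E_6: & M \text{ has a component of rank}\geq4;\\
E_7: & M \text{ has a component of rank}\geq4,\text{ or }A_3\text{ and another component};\\
E_8: & M \text{ has a component of rank}\geq4,\text{ or is of type }2A_3.
\end{array}\tag{H}\]
For $F_4$, one checks this on the short roots. In type $E$, a weight of $V_0$ is either a root of $M$, or is zero or minuscule on each component of $M$. A minuscule weight of $A_n$ of squared length $l$ has height $(n+1)l$. These squared lengths add up to at most $4/3$ for $E_6$, at most $3/2$ for $E_7$, and less than $2$ for $E_8$. This gives (H).

\begin{lemma}\label{L:rank2}
Let $H_1$ be a simple factor of $H^\circ$ of rank $\geq2$. Then every dominant weight $\mu$ of $H_1$ in $\g$ has a simple Weyl module.
\end{lemma}

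\begin{proof}
The group $W(M)$ is nonabelian. By Howlett's tables [Hw], the subgroups $M$ in (H) with this property are those listed below. The third column gives the subgroup of $W(M)$ generated by reflections. The last gives the squared lengths of the restricted roots, obtained by subtracting from $2$ the squared length of the projection of a root to $M$.
\[\begin{array}{llll}
G & M & \text{Reflections} & \text{Squared lengths}\\ \hline
E_6 & D_4 & A_2 & 1\\
E_7;\ E_8 & D_4 & B_3;\ F_4 & 1,\ 2\\
E_7;\ E_8 & A_4 & A_2;\ A_4 & 4/5,\ 6/5,\ 2\\
E_7;\ E_8 & (A_3+A_1)'';\ D_5 & B_3 & 3/4,\ 1,\ 2\\
E_7;\ E_8 & A_5'';\ E_6 & G_2 & 2/3,\ 2\\
E_8 & A_4+A_1 & A_2 & 3/10,\ 7/10,\ 4/5,\ 6/5,\ 3/2,\ 2\\
E_8 & A_5 & G_2+A_1 & 1/2,\ 2/3,\ 7/6,\ 2\\
E_8 & D_6 & B_2 & 1/2,\ 1,\ 2\\
E_8 & 2A_3 & B_2 & 1/4,\ 1/2,\ 1,\ 5/4\\
E_7 & D_4+A_1 & B_2 & 1/2,\ 1,\ 2\\
E_8 & D_4+A_1 & B_3 & 1/2,\ 1,\ 3/2,\ 2\\
E_8 & D_4+A_2 & G_2 & 1/3,\ 1,\ 4/3
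\end{array}\]
In particular, $H_1$ has rank $\leq4$, and rank $\leq 3$ unless $G=E_8$. Let $\alpha$ be its highest short root (the highest root if it is simply laced), and put $l=|\alpha|^2$ and $b=\langle\mu,\alpha^\vee\rangle$. Then $b\leq2|\mu|/\sqrt l$, and $|\mu|^2$ is at most the largest length in the relevant row. By the linkage principle [J, II.5.6], the Weyl module is simple if $b+n\leq p$ for $H_1$ of type $A_n$, and if $b+3\leq p$ for type $B_2$.

\emph{Case $l\geq1$.} Here $b\leq2$, which settles type $A$. In the other types, $|\mu|^2\leq2l$ leaves the following weights: zero, the minuscule weights, the dominant roots, $\omega_3$ for $C_3$, $\omega_3$ and $\omega_4$ for $C_4$, and the sums of two minuscule weights for $D_4$. Their Weyl modules are simple for $p\geq5$ [Lu].

\emph{Case $l<1$, $M=A_4$ or $A_4+A_1$.} The group $H_1$ is of type $A$. For $M=A_4$ we have $b\leq3$, and $H_1$ has rank $2$ if $G=E_7$. For $M=A_4+A_1$ we have $b\leq5$, and $H_1$ has rank $2$. The criterion applies.

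\emph{Case $l=3/4$.} The restricted roots of this length are the eight vectors $(\pm\frac12,\pm\frac12,\pm\frac12)$. No two of them are at an angle of $60^\circ$ or $90^\circ$, so this case does not occur.

\emph{Case $l=2/3$.} Either $H_1$ is of type $A_2$ and $b\leq3$, or it is of type $G_2$ and $\mu$ is zero or a root. The Weyl module is simple for $p\geq5$.

\emph{Case $l\leq1/2$, $M=A_5$, $D_6$ or $2A_3$.} Here $p\geq7$ and $b\leq4$. The length $3l$ does not occur, so $H_1$ is of type $A_2$ or $B_2$, and the criterion applies.

\emph{Case $l=1/j$, $M=D_4+A_{j-1}$, $j=2,3$.} We show that this contradicts the instability of $E(V_0)$. The centralizer of $(\ker\alpha)^\circ\subset S$ is a Levi subgroup of type $D_{4+j}$. It contains the rank one subgroup $R\subset H_1$ attached to $\alpha$. The coroot $\alpha^\vee$ has weights $2,0,-2$ on the standard module of $D_{4+j}$, with multiplicities $j,8,j$. So this module is the sum of $j$ three-dimensional and $8-j$ trivial $R$-modules. The weights of $R$ on $\g$ are at most $4$, so $H^1(RS,(\ad E)_x)=0$ for all $x$. Hence $E$ reduces to $Z_G(RS)\subset M$. The identity component of this group is reductive, and is isogenous to $SO(j)\times SO(8-j)$ up to a central torus.

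For $j=2$, its derived group is that of a Levi subgroup of type $A_3$, for which $V_0$ has height $<p$ by (H). For $j=3$, it has height $4$ on each eight-dimensional module of $D_4$, height $2$ on the three-dimensional modules of $A_2$, and height $6$ on $\Lie M$. So $V_0=\g$ has height $6<p$. In both cases $E(V_0)$ is semistable by Lemma \ref{L:reduce}(b).
\end{proof}

\begin{lemma}\label{L:rank1}
Suppose that a simple factor of $H^\circ$ of rank one, with coroot $\alpha^\vee$, has a weight $\geq p$ on $\g$. Then it equals $H^\circ$, and $\alpha^\vee$ is conjugate to $2\omega_i$, where either $G=E_7$ and $i\in\{3,4,5\}$, or $G=E_8$ and $i\in\{3,4,5,6\}$.
\end{lemma}

\begin{proof}
The diagram of the Levi subgroup $Z_G((\ker\alpha)^\circ)$ is obtained from that of $M$ by adding one node. Let $D$ be the component containing this node, and $\omega^\vee$ the corresponding fundamental coweight of $D$. Then $\alpha^\vee=c\,\omega^\vee$, and $c\in\{1,2\}$ since $\langle\alpha,\alpha^\vee\rangle=2$.

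Suppose that $D$ is not the diagram of $G$. By (H), $G$ is of type $E$. A root $\gamma$ of $G$ either belongs to $D$, or is zero or minuscule on $D$. Inspection of highest roots and minuscule weights gives $\langle\gamma,\omega^\vee\rangle\leq2$ for $G=E_6,E_7$, and $\langle\gamma,\omega^\vee\rangle\leq3$ for $G=E_8$, with two exceptions. These are the trivalent nodes of $E_6\subset E_7$ and of $E_7\subset E_8$, and both are excluded by (H). So all weights are less than $p$, contrary to the hypothesis.

Hence $M$ is a maximal Levi subgroup and $S$ has rank one. The largest weight is $c$ times the coefficient of the node in the highest root. Together with (H), this gives the list.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:vanish}]
We verify the conditions of Lemma \ref{L:acyclic}.

Suppose first that Lemma \ref{L:rank1} does not apply. By Lemma \ref{L:rank2}, every dominant weight of $H^\circ$ in $\g$ has a simple Weyl module. The same holds for each $(\ad E)_x$, which has the same weights. So these modules are semisimple, and $H^1(H^\circ,-)$ vanishes on their composition factors [J, II.4.13]. This gives (i), and the isotypic decomposition gives (iii). If $H^\circ$ lies in a parabolic subgroup, its inclusion differs from its projection to a Levi factor by a cocycle in the unipotent radical. The radical is filtered by subquotients of $\g$, so the cocycle is a coboundary. This gives (ii).

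Suppose now that we are in the situation of Lemma \ref{L:rank1}. All weights are at most $2p-2$, so $H^\circ$ is a \emph{good} $A_1$ in the sense of Seitz, at every point of $C$. We use the following results of [Se, Theorems 1.1 and 1.2] and [Mc]. A good $A_1$ is $G$-completely reducible, and $\g$ is a tilting module for it. Its coroot is the weighted Dynkin diagram of a nilpotent class, and determines it up to conjugacy. Its centralizer is the reductive centralizer of that class.

The first two statements give (i) and (ii). The tables in [Ca, \S13.1] leave five classes:
\[\begin{array}{c|ccccc}
(G,i) & (E_7,3) & (E_7,4) & (E_7,5) & (E_8,5) & (E_8,6)\\ \hline
\text{Class} & D_4(a_1) & A_4+A_2 & A_3+A_2+A_1 & E_8(a_7) & A_4+A_2\\
Z^\circ & A_1^3 & A_1 & A_1 & 1 & A_1^2
\end{array}\]
Condition (iii) holds on any summand of $\g$ on which one of $H^\circ$ and $Z^\circ$ acts semisimply. This settles $(E_8,5)$. It also settles $(E_7,3)$, where $Z^\circ$ is generated by the three root subgroups $SL(2)$ centralizing $D_4$.

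For the other cases, recall that for $p\geq5$ the group $E_7$ has a maximal subgroup $A'A''$ of type $A_1A_1$. Its character on the Lie algebra is the sum of the Weyl characters
\[(2,8),\ (2,0),\ (4,6),\ (4,2),\ (6,4),\ (2,4),\ (0,2)\]
[LS, Table 10.1]. Both factors are good, and their coroots are conjugate to $2\omega_5$ and $2\omega_4$ respectively. So for $(E_7,4)$ and $(E_7,5)$ we may take $H^\circ Z^\circ=A'A''$. If $p\geq7$, then $A'$ acts semisimply. If $p=5$, the linkage classes are $\{0,8\}$, $\{2,6\}$ and $\{4\}$. Thus the Lie algebra is the direct sum of modules with characters
\[(2,8)+(2,0),\qquad(4,6)+(4,2),\qquad(6,4)+(2,4),\qquad(0,2).\]
On each of them, one of the two factors has all weights $<5$, and so acts semisimply.

Finally, for $(E_8,6)$ we may take $H^\circ=A''\subset E_7$. Then $Z^\circ$ is the product of $A'$ and the root subgroup $SL(2)$ centralizing $E_7$. Both have weights $\leq6<p$ on $\g$, so $Z^\circ$ acts semisimply.
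\end{proof}

\section{Proof of Proposition \ref{P:wild}}

\begin{lemma}\label{L:line}
Let $(E_y)_{y\in\PP^1}$ be a family of semistable $G$-bundles on $C$ on which $\LL$ has degree prime to $p$. Let $A\subset k$ be a finite additive subgroup such that $E_{y+a}\simeq E_y$ for all $y\in k$ and $a\in A$. Then $|A|$ divides $d(C,G)$.
\end{lemma}

\begin{proof}
The morphism $\PP^1\to\M$ is $A$-invariant, so it factors through $\PP^1/A$. Hence every line bundle pulled back from $\M$ has degree divisible by $|A|$, which is a power of $p$.
\end{proof}

Let $C_0$ be a curve of genus $g_0\geq2$, with function field $K$, and let $J_p$ be the group of $p$-torsion $k$-points of its Jacobian. Let $F:C'\to C_0$ be the cover with function field $K'=K^{1/p}$. If $t$ is a local parameter at $x\in C_0$, we put $z=t^{1/p}$ and $\OO'_x=\OO_x[z]$.

Choose an invertible sheaf $N\subset K'$ on $C'$ such that $B:=F_*N$ has trivial determinant. This is possible because the norm is surjective on Picard groups. Fix a general point $x_0\in C_0$. For $y\in k$, let $B_y$ be the bundle which agrees with $B$ away from $x_0$ and has stalk
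\[z\OO'_{x_0}+k\cdot(y+z^{-1})\]
at $x_0$. With $B_\infty=B$, these form a family of $SL(p)$-bundles parametrized by the projective line of $z^{-1}\OO'_{x_0}/z\OO'_{x_0}$. The line bundle $\LL$ has degree $1$ on it.

\begin{lemma}\label{L:hecke}
There is an injective homomorphism $\tau:J_p\to k$ such that $B_y\otimes\xi\simeq B_{y+\tau(\xi)}$ for all $y\in\PP^1$ and $\xi\in J_p$. The isomorphism is multiplication by an element $u_\xi\in K'$, which at every point $x$ is a power of $t$ times a unit of $\OO'_x$.
\end{lemma}

\begin{proof}
Write $\xi=\OO(D)$ and $pD=\mathrm{div}\,\varphi$, and put $u_\xi=\varphi^{1/p}$. Then $\mathrm{div}\,u_\xi=F^*D$, so $u_\xi$ has the stated local form and maps $B\otimes\xi$ onto $B$. At $x_0$, the unit is a scalar multiple of $1+\tau(\xi)z+\cdots$. It sends $y+z^{-1}$ to a multiple of $y+\tau(\xi)+z^{-1}$ modulo $z\OO'_{x_0}$. Here $\tau(\xi)^p$ is the value at $x_0$ of $(d\varphi/\varphi)/dt$. The regular form $d\varphi/\varphi$ is additive in $\xi$, and is nonzero for $\xi\neq0$. As $J_p$ is finite and $x_0$ is general, $\tau$ is injective.
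\end{proof}

\begin{proof}[Proof of Proposition \ref{P:wild}(a)]
Take $C_0=C$ and $p=2$. Each $B_y$ lies in the direct image of a line bundle of degree $2-g\leq0$. By adjunction, its line subbundles have degree $\leq0$, so it is semistable.

Choose independent elements $\xi_1,\dots,\xi_f\in J_2$, and a line bundle $\eta$ with $\eta^2=\xi_1\cdots\xi_f$. Let $P$ be the $\Spin(2f+1)$-bundle induced from the torus bundle which assigns $\xi_i$ to the weight $e_i$ and $\eta$ to the weight $\frac12\sum e_i$. The reflection in $e_i$ fixes every $\xi_j$ and replaces $\eta$ by $\eta\xi_i$. So $P$ is isomorphic to its twist, through the centre $\mu_2$, by any $\xi\in\langle\xi_1,\dots,\xi_f\rangle$.

Consider the homomorphism
\[SL(2)\times SL(2)\times\Spin(2f+1)=\Spin(4)\times\Spin(2f+1)\to\Spin(n),\]
and let $E_y$ be induced from $(B_y,B,P)$. It comes from a semistable bundle of degree zero under a Levi subgroup of type $D_2$ if $n$ is even, and of type $B_2=C_2$ if $n$ is odd. Hence it is semistable. The first factor has Dynkin index $1$, so $\LL$ has degree $1$ on this family. The homomorphism kills the diagonal $\mu_2$, so twisting all three bundles by $\xi$ does not change $E_y$. Thus $E_{y+\tau(\xi)}\simeq E_y$, and Lemma \ref{L:line} applies.
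\end{proof}

We turn to part (b). If $G_0$ is the derived group of a Levi subgroup of $G$, is simple and contains long roots, then $d(C,G_0)$ divides $d(C,G)$. Indeed, extension of the structure group preserves both semistability and $\LL$. So it suffices to treat the following cases.
\[\begin{array}{c|cccccc}
G & G_2 & B_3 & D_4 & F_4 & E_6 & E_8\\ \hline
p & 2 & 2 & 2 & 3 & 3 & 5\\
r & 2 & 3 & 4 & 2 & 3 & 2
\end{array}\]
From the extended Dynkin diagram, delete the long simple root whose coefficient in the highest root is $p$. This gives a semisimple subgroup $G'=G_1\cdots G_r$ of maximal rank. Each $G_i$ is isomorphic to $SL(p)$ and is the derived group of a Levi subgroup of $G$. We number the factors so that $G_1$ has long roots. The relation among the coroots of the extended diagram shows that the kernel of $SL(p)^r\to G$ is $\mu_p$, embedded as $(\zeta,\zeta^{c_2},\dots,\zeta^{c_r})$.

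Let $X\in\Lie G_1$ be the identity matrix. The map $\gamma\mapsto\gamma(X)$ vanishes on the roots of $G'$ but not on the deleted root. So the centralizer of $X$ in $\g$ is $\Lie G'$.

Let $E_0$ be the $G$-bundle on $C_0$ induced from $(B,\dots,B)$. At the generic point, each $G_i$ becomes the special linear group of the $K$-vector space $K'$. Extending scalars to $K'$, we have
\[K'\otimes_KK'=K'[\varepsilon]/(\varepsilon^p),\qquad\varepsilon=1\otimes z-z\otimes1 .\]
Let $\lambda_i$ be the cocharacter of $G_i$ over $K'$ which has weight $2j-p+1$ on $\varepsilon^j$. Let $Q$ be a parabolic subgroup of $G$ defined over $K$, with Lie algebra $\q$ of dimension $d$. We define $m_i(Q)$ to be the least weight of $\lambda_i$ occurring in the line $\wedge^d\q\subset\wedge^d\g\otimes K'$.

\begin{lemma}\label{L:negative}
If $Q\neq G$, then $\sum_im_i(Q)\leq-1$.
\end{lemma}

\begin{proof}
Fix $i$. Use the basis $(\varepsilon^j)$ for $G_i$ and $K$-bases for the other factors, and let $T\subset G'$ be the diagonal torus. Differentiation of the scalars with respect to $z$ kills the $K$-rational vectors. In these coordinates it is the operator
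\[\nabla=d/dz-\ad\partial\]
on $\g\otimes K'$, where $\partial=\partial/\partial\varepsilon\in\Lie G_i$. The element $\partial$ is a sum of nonzero negative simple root vectors of $G_i$. The subspace $\q\otimes K'$ is stable under $\nabla$.

Let $S_i$ be the connected centre of the Levi subgroup with derived group $G_i$. Put $\nu=n\lambda_i+\sigma$, where $\sigma$ is a general cocharacter of $S_i$ and $n\gg0$. We call the component of least $\nu$-weight of a vector its \emph{leading term}, and this weight its \emph{order}. The leading terms of $\q\otimes K'$ span the Lie algebra $\q_0$ of the parabolic subgroup $Q_0=\lim_{s\to0}\nu(s)Q\nu(s)^{-1}$. The weight of $\lambda_i$ on $\wedge^d\q_0$ is $m_i(Q)$.

The group $Q_0$ contains $S_i$ and the image of $\lambda_i$, which is regular in $G_i$. Hence it contains $T$. Since $\partial$ lowers the order and $d/dz$ does not, $\q_0$ is stable under $\ad\partial$. No root vanishes on $\Lie T$, as $G$ is not of type $C$. So $Q_0$ contains the negative Borel subgroup of $G_i$. As $\lambda_i$ is the sum of the positive coroots of $G_i$, it follows that
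\[m_i(Q)\leq0,\quad\text{with equality only if }G_i\subset Q_0.\tag{1}\]

Suppose that equality holds for every $i$. We claim that $X\in\q$. Take $i=1$. Since $X\in\q_0$, there is an element $X+Y\in\q\otimes K'$ with $Y$ zero or of positive order. Choose this order as large as possible, and suppose that $Y\neq0$. The leading term $Y_0$ then has a nonzero image $\bar Y$ in the $G_1$-module $(\g\otimes K')/\q_0$. The components of $\bar Y$ have $\lambda_1$-weight $\geq0$. Since $\nabla X=0$, the leading term of $\nabla(X+Y)$ shows that $\partial\bar Y=0$. Since $X^{[p]}=X$, Jacobson's formula gives
\[(X+Y)^{[p]}-(X+Y)=(\ad X)^{p-1}Y_0-Y_0+\text{terms of higher order}.\]
So $\bar Y$ lies in the sum of the eigenspaces of $X$ with nonzero eigenvalues.

The roots of $G_1$ are long, so these eigenspaces have minuscule weights. Their composition factors are the modules $\wedge^jk^p$, $0<j<p$. On each of these, $\partial$ is injective in weights $\geq0$. This is clear for $j=1$ and $j=p-1$. For $p=5$ and $j=2$, write $ab$ for $\varepsilon^a\wedge\varepsilon^b/a!\,b!$. Then $\partial$ acts in weights $\geq0$ by
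\[34\mapsto24,\quad24\mapsto14+23,\quad14\mapsto04+13,\quad23\mapsto13,\quad04\mapsto03,\quad13\mapsto03+12,\]
which is injective. The case $j=3$ is dual to this one. Hence $\bar Y=0$, a contradiction. The claim follows.

Over an algebraic closure, the semisimple element $X$ lies in the Lie algebra of a maximal torus of $Q$. This torus centralizes $X$, so it lies in $G'$. Hence $Q\cap G'$ is parabolic in $G'$, and the $G'$-orbit of $Q$ is closed. For each $i$, the limit $Q_0$ is therefore $G'$-conjugate to $Q$. As $G_i$ is normal in $G'$, (1) gives $G_i\subset Q$. So $Q$ contains a semisimple subgroup of maximal rank, and $Q=G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:wild}(b)]
The powers of the ideal of the diagonal filter $F^*B$ by subbundles, with line bundles as quotients. At the generic point this is the filtration by powers of $\varepsilon$. On the fibre over $x\in C_0$ it is the filtration by powers of $z$. Applied to the $i$-th factor, it gives a filtration of $F^*\wedge^d(\ad E_0)$ indexed by the weights of $\lambda_i$. Let $w\geq1$ bound the absolute values of these weights, for all $i$ and $d$.

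Let $Q$ be a proper parabolic subgroup over $K$. Let $\ell\subset\wedge^d(\ad E_0)$ be the line subbundle defined by $\wedge^d\q$, and put $\delta=\deg\ell$. For $x\in C_0$, let $m_i(x)$ be the least weight occurring in the fibre $\ell_x$. There is a nonzero map from $F^*\ell$ to the graded piece of weight $m_i(Q)$, and $m_i(x)=m_i(Q)$ away from its zeros. Hence there is a constant $c\geq0$, independent of $Q$, such that $\delta\leq c$, and such that for every set $\Sigma$ of $n$ points of $C_0$,
\[\sum_{x\in\Sigma}m_i(x)\leq n\,m_i(Q)+2w(c-p\delta).\tag{2}\]
We enlarge $c$ so that replacing the first bundle $B$ by any $B_y$ changes $\delta$ by at most $c$.

Choose an integer $e>2wrp$ prime to $p$, and a multiple $n$ of $e$ with $n>2ec+2wrc$. Choose disjoint sets $\Sigma_1,\dots,\Sigma_r\subset C_0\setminus\{x_0\}$, each of $n$ points. Let $C\to C_0$ be a cyclic cover of degree $e$, totally ramified over these points and unramified elsewhere.

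Pull back $(B_y,B,\dots,B)$ to $C$, and modify the $i$-th bundle over each $x\in\Sigma_i$ as follows. If $s$ is a local parameter on $C$ above $x$, and $v$ is a local generator of $N$, take the lattice with basis
\[s^{\,p-1-2j}\,z^jv,\qquad0\leq j<p .\]
This lattice is Galois-invariant and has the same determinant as the old one. It is stable under multiplication by $z$, because $e\geq2(p-1)$, and hence under $\OO'_x$. Let $E_y$ be the $G$-bundle on $C$ induced from the modified bundles. The line bundle $\LL$ has degree $e$ on the family $(E_y)$.

The isomorphisms of Lemma \ref{L:hecke} preserve the modified lattices. So, for $\xi\in J_p$, twisting the $r$ bundles by $(\xi,\xi^{c_2},\dots,\xi^{c_r})$ replaces $y$ by $y+\tau(\xi)$ in the first and leaves the others unchanged up to isomorphism. This twist comes from the kernel of $SL(p)^r\to G$. Therefore
\[E_{y+\tau(\xi)}\simeq E_y\quad\text{for all }\xi\in J_p .\]

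It remains to show that each $E_y$ is semistable. If it is not, its canonical reduction is Galois-invariant. So there is a proper parabolic subgroup $Q$, defined over $K$, for which the line subbundle $\tilde\ell\subset\wedge^d(\ad E_y)$ defined by $\wedge^d\q$ has positive degree. Over $x\in\Sigma_i$, the modification multiplies the weight $m$ part of the lattice by $s^{-m}$. A local generator of $\ell$ has a component of weight $m_i(x)$ which is nonzero at $x$. So it vanishes to order at most $m_i(x)$ in the new lattice. By (2) and Lemma \ref{L:negative},
\begin{align*}
\deg\tilde\ell&\leq e\delta+ec+\sum_{i}\sum_{x\in\Sigma_i}m_i(x)\\
&\leq(e-2wrp)\,\delta+ec+2wrc-n\ \leq\ 2ec+2wrc-n\ <\ 0 .
\end{align*}
This is a contradiction. Lemma \ref{L:line}, with $A=\tau(J_p)$, now shows that $p^f$ divides $d(C,G)$.
\end{proof}

\section*{References}
\begin{description}\setlength{\itemsep}{0pt}
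\item[{[AHL]}] Alper, J., Hall, J. and Lim, D.B., \emph{Coherently complete algebraic stacks in positive characteristic}, arXiv:2309.01388.
\item[{[AJ]}] Andersen, H.H. and Jantzen, J.C., \emph{Cohomology of induced representations for algebraic groups}, Math. Ann. \textbf{269} (1984).
\item[{[Be]}] Behrend, K., \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. \textbf{301} (1995).
\item[{[BH]}] Biswas, I. and Hoffmann, N., \emph{The line bundles on moduli stacks of principal bundles on a curve}, Doc. Math. \textbf{15} (2010).
\item[{[BK]}] Boysal, A. and Kumar, S., \emph{Explicit determination of the Picard group of moduli spaces of semistable $G$-bundles on curves}, Math. Ann. \textbf{332} (2005).
\item[{[BLS]}] Beauville, A., Laszlo, Y. and Sorger, C., \emph{The Picard group of the moduli of $G$-bundles on a curve}, Compositio Math. \textbf{112} (1998).
\item[{[BMR]}] Bate, M., Martin, B. and R\"ohrle, G., \emph{A geometric approach to complete reducibility}, Invent. Math. \textbf{161} (2005).
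\item[{[BMRT]}] Bate, M., Martin, B., R\"ohrle, G. and Tange, R., \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. \textbf{365} (2013).
\item[{[BR]}] Bardsley, P. and Richardson, R.W., \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. \textbf{51} (1985).
\item[{[Ca]}] Carter, R.W., \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.
\item[{[DN]}] Drezet, J.-M. and Narasimhan, M.S., \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989).
\item[{[Fa]}] Faltings, G., \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003).
\item[{[FM]}] Friedman, R. and Morgan, J.W., \emph{Holomorphic principal bundles over elliptic curves II: the parabolic construction}, J. Differential Geom. \textbf{56} (2000).
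\item[{[GLSS]}] G\'omez, T.L., Langer, A., Schmitt, A.H.W. and Sols, I., \emph{Moduli spaces for principal bundles in arbitrary characteristic}, Adv. Math. \textbf{219} (2008).
\item[{[He]}] Heinloth, J., \emph{Semistable reduction for $G$-bundles on curves}, J. Algebraic Geom. \textbf{17} (2008); Addendum, \textbf{19} (2010).
\item[{[Ho]}] Hoffmann, N., \emph{The Picard group of a coarse moduli space of vector bundles in positive characteristic}, arXiv:1204.4418.
\item[{[Hw]}] Howlett, R.B., \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. \textbf{21} (1980).
\item[{[IMP]}] Ilangovan, S., Mehta, V.B. and Parameswaran, A.J., \emph{Semistability and semisimplicity in representations of low height in positive characteristic}, in: A Tribute to C.S. Seshadri, Birkh\"auser, 2003.
\item[{[J]}] Jantzen, J.C., \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.
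\item[{[JM]}] Joshi, K. and Mehta, V.B., \emph{On the Picard group of moduli spaces}, arXiv:1005.3007.
\item[{[JRXY]}] Joshi, K., Ramanan, S., Xia, E.Z. and Yu, J.-K., \emph{On vector bundles destabilized by Frobenius pull-back}, Compositio Math. \textbf{142} (2006).
\item[{[KN]}] Kumar, S. and Narasimhan, M.S., \emph{Picard group of the moduli spaces of $G$-bundles}, Math. Ann. \textbf{308} (1997).
\item[{[LS]}] Liebeck, M.W. and Seitz, G.M., \emph{The maximal subgroups of positive dimension in exceptional algebraic groups}, Mem. Amer. Math. Soc. \textbf{169} (2004).
\item[{[Lu]}] L\"ubeck, F., \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001).
\item[{[Mc]}] McNinch, G.J., \emph{Optimal $SL(2)$-homomorphisms}, Comment. Math. Helv. \textbf{80} (2005).
\item[{[MFK]}] Mumford, D., Fogarty, J. and Kirwan, F., \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.
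\item[{[MR]}] Mehta, V.B. and Ramadas, T.R., \emph{Moduli of vector bundles, Frobenius splitting, and invariant theory}, Ann. of Math. \textbf{144} (1996).
\item[{[NR]}] Narasimhan, M.S. and Ramanan, S., \emph{Geometry of Hecke cycles I}, in: C.P. Ramanujam, a Tribute, Springer, 1978.
\item[{[RR]}] Ramanan, S. and Ramanathan, A., \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984).
\item[{[Se]}] Seitz, G.M., \emph{Unipotent elements, tilting modules, and saturation}, Invent. Math. \textbf{141} (2000).
\item[{[Su]}] Sun, X., \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. \textbf{119} (1999).
\item[{[TK]}] Touz\'e, A. and van der Kallen, W., \emph{Bifunctor cohomology and cohomological finite generation for reductive groups}, Duke Math. J. \textbf{151} (2010).
\end{description}

\end{document}
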